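# Long-lived gravitational quasinormal modes of Dymnikova spacetimes near extremality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the low-frequency axial spectrum of the Dymnikova geometry on both sides of the extremal value of its quantum parameter $l_{\rm cr}$. WKB and time-domain calculations have shown a reduction of about 4% in the quadrupole damping rate near extremality. We prove that the smallest quadrupole damping rate actually tends to zero. All modes in a fixed neighbourhood of $\omega=0$ belong to a ladder $\omega_n\approx k(n+h)$, where $h$ is a transcendental weight depending on the multipole $\ell$. The scale $k$ is imaginary for black holes and real for horizonless configurations. The black-hole modes are displaced from the branch cut by an amount that we compute. They lie on the physical sheet exactly when $\sin\pi(h-\ell)>0$, which holds for $\ell=2$ and for half of all multipoles. Beyond extremality the same ladder consists of trapped modes, whose widths we also obtain.

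## I. Introduction

Quasinormal modes (QNMs) are the poles of the response of a compact object to a perturbation, and the least damped of them sets its slowest exponential relaxation [1]. They are therefore a natural test of regular black holes, in which a smooth core replaces the singularity. The Dymnikova geometry [2] is one of the oldest such models, and it also results from renormalization-group improvement in Asymptotic Safety [3].

Its test-field QNMs were computed in [4]. Lütfüoğlu et al. [5] treated axial gravitational perturbations by the WKB–Padé and time-domain methods. For the almost extremal value $l_{\rm cr}=1.137M$ they report $\omega M=0.369372-0.0856535i$ as the least damped quadrupole mode, with damping about 4% below the Schwarzschild value. Later work covers electromagnetic resonances of the extremal geometry [6] and near-extremal WKB spectra of other regular black holes [7]. Long-lived modes of horizonless regular geometries have been found numerically [8,9].

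A near-extremal black hole also has a long AdS$_2$ throat, which an expansion about the potential peak does not probe. Such throats support zero-damped modes, known for Kerr and Reissner–Nordström black holes [10,11,12]. Their leading form $-i\kappa(n+h)$ and the matching of Gamma functions that produces it are standard [11,13]. Low-frequency modes trapped in a long horizonless throat are also known in other settings [14].

The existence proofs known to us concern spacetimes with a cosmological horizon [15,16]. In an asymptotically flat spacetime the leading formula puts the modes exactly on a branch cut, so it does not decide whether they are poles on the physical sheet. For this reason Batic and Dutykh [17] recently left the imaginary-axis eigenvalues of the Hayward black hole unclassified.

Here we settle this question for the near-extremal Dymnikova ladder. We find every mode in a frequency disc whose size does not shrink at extremality, compute the displacements from the cut, and identify the least damped quadrupole mode. We also follow the ladder to the horizonless side. No numerical integration is used, and the decimals quoted are evaluations of closed formulas.

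Section II describes the geometry and Sec. III the perturbation equation. Section IV states the results, proves them and compares them with [5]. Section V concludes.

## II. The Dymnikova geometry near extremality

In units $M=1$ the metric is
$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac2r\left(1-e^{-X}\right),\qquad X=\frac{r^3}{2l_{\rm cr}^2}. \tag{1}
$$
Since $1-f=2(2l_{\rm cr}^2)^{-1/3}X^{-1/3}(1-e^{-X})$, the function $f$ has a single minimum. It lies at the positive root $X_e\approx1.90381$ of
$$
e^{X_e}=1+3X_e, \tag{2}
$$
and its value is $1-(l_e/l_{\rm cr})^{2/3}$. The extremal radius, the extremal parameter and the curvature of the minimum are
$$
r_e=\frac{6X_e}{1+3X_e}\approx1.70200,\quad l_e=\sqrt{\frac{r_e^3}{2X_e}}\approx1.13792,\quad a=\frac{f''(r_e)}2=\frac{3X_e-2}{2r_e^2}\approx0.64061 .
$$
Put $\epsilon=l_{\rm cr}-l_e$. There are two horizons for $\epsilon<0$ and none for $\epsilon>0$.

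Near $(r,\epsilon)=(r_e,0)$, the Weierstrass preparation and division theorems give
$$
f=g\,D,\qquad D=z^2-b^2,\qquad z=r-r_c,\qquad \frac1g=\alpha+\beta z \pmod D . \tag{3}
$$
Here $r_c,b^2,\alpha,\beta$ are real analytic in $\epsilon$, and $g$ is real analytic in $(z,\epsilon)$. At $z=\epsilon=0$ we have $g=1/\alpha=a$.

We take $b>0$ for $\epsilon<0$ and $b=i|b|$ for $\epsilon>0$, and define
$$
k=-\frac{ib}{\alpha},\qquad k^2=\frac{2a}{3l_e}\,\epsilon+O(\epsilon^2)\approx0.3753\,\epsilon . \tag{4}
$$
For horizonless configurations $k>0$. For black holes the horizons $r_\pm=r_c\pm b$ have surface gravities $\kappa_\pm=b/(\alpha\pm\beta b)$. Then $k=-i\kappa$, where $\kappa$ is the harmonic mean of $\kappa_+$ and $\kappa_-$.

## III. Gravitational perturbations

We use the axial master equation of [5], which rests on the effective-fluid prescription of [18]. With time dependence $e^{-i\omega t}$ and $\ell\ge2$, it reads
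$$
(f\Psi')'+\Big(\frac{\omega^2}{f}-U\Big)\Psi=0,\qquad U=\frac{L}{r^2}-\frac{f'}r+\frac{2f}{r^2},\qquad L=(\ell-1)(\ell+2). \tag{5}
$$
In the tortoise coordinate $r_*$ the potential is $V=fU$. For $f=1-2/r$ it is the Regge–Wheeler potential.

The function $\chi=r\Psi$ satisfies
$$
\Big(\frac{f\chi'}{r^2}\Big)'=\Big(\frac L{r^4}-\frac{\omega^2}{fr^2}\Big)\chi . \tag{6}
$$
A mode with $\operatorname{Im}\omega>0$ vanishes at both ends. Multiplying (6) by $\bar\chi$ and integrating would then give $\omega^2>0$, so there are no such modes.

At $\omega=\epsilon=0$ the point $r_e$ is a regular singular point with exponents $-h$ and $h-1$, where
$$
h(h-1)=\frac{L}{ar_e^2},\qquad h=\frac12+\sqrt{\frac14+\frac{2(\ell-1)(\ell+2)}{3X_e-2}} . \tag{7}
$$
Because $X_e<2$, we have $h>2$. By the Hermite–Lindemann theorem, (2) has no nonzero algebraic solution. Hence $h$ is transcendental, and in particular $2h\notin\mathbb Z$.

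Let $u_0$ be the static solution at $\epsilon=0$ with $u_0\sim r^{-\ell}$ at infinity. Then $\chi=ru_0$ is positive and decreasing at large $r$, and (6) preserves both properties as $r$ decreases. Thus $u_0$ cannot tend to zero at $r_e$, and
$$
u_0\sim\mathcal B\,(r-r_e)^{-h},\qquad \mathcal B>0 . \tag{8}
$$
The number $\mathcal B$ depends only on $\ell$. The same argument, run outward, shows that the static solution behaving as $r^{\ell+1}$ at the centre has a nonzero $(r_e-r)^{-h}$ term.

## IV. Quasinormal modes

The outgoing solution $\Psi_\infty\sim e^{i\omega r}r^{2i\omega}$ is defined for $\operatorname{Im}\omega>0$ and continued analytically. The physical sheet is cut along the negative imaginary axis [19].

For a black hole, $\Psi_{\rm in}$ is the Frobenius solution $(r-r_+)^{-i\omega/2\kappa_+}(1+\dots)$ divided by $\Gamma(1-i\omega/\kappa_+)$, which removes its poles in $\omega$. Without a horizon, $\Psi_{\rm in}\sim r^{\ell+1}$ at the centre. QNMs are the zeros of the Wronskian $W$ in the Green function
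$$
G(r,r';\omega)=-\frac{\Psi_{\rm in}(r_<)\Psi_\infty(r_>)}{W},\qquad W=f\,(\Psi_{\rm in}\Psi_\infty'-\Psi_{\rm in}'\Psi_\infty).
$$

The spectrum is symmetric under $\omega\to-\bar\omega$, so it suffices to consider a sector $\mathcal S$. For $\epsilon>0$ we take $|\arg\omega|\le\pi/2$. For $\epsilon<0$ we take $-3\pi/4\le\arg\omega\le\pi/2$, which includes a wedge behind the cut.

For $n=0,1,2,\dots$ define
$$
\Omega_n=|k|(n+h),\qquad C_n=\frac{\Gamma(h)^2\,\Gamma(n+2h)}{4\pi\,\Gamma(2h)^2\,n!\,\mathcal B^2}\Big(\frac{2|k|}a\Big)^{2h},\qquad \gamma_n=\frac{C_n\,\Omega_n^{2\ell+1}}{[(2\ell-1)!!]^2}. \tag{9}
$$
The sign $\simeq$ means that the ratio of the two sides tends to one as $\Omega_n\to0$, uniformly in $n$ and $\epsilon$.

**Theorem.** *Fix $\ell\ge2$. There are positive constants $\omega_*,\gamma_*,\epsilon_*$ and a real analytic function $\nu(\omega^2,\epsilon)$, with $\nu(0,0)=h$, such that the following holds for $0<|\epsilon|<\epsilon_*$.*

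*(a) For every $n$ with $\Omega_n<2\omega_*$, the disc $|\omega/k-n-h|<1/4$ contains exactly one QNM $\omega_n$, and it is simple. There are no other QNMs in $\mathcal S$ with $|\omega|\le\omega_*$. Moreover,*
$$
\frac{\omega_n}{k}=n+\nu(\omega_n^2,\epsilon)+O(\Omega_n^{2h-1})=n+h+O(\Omega_n^2). \tag{10}
$$

*(b) The small components of the frequencies are*
$$
\operatorname{Re}\omega_n\simeq8\pi\sin[\pi(h-\ell)]\,\Omega_n\gamma_n\qquad(\epsilon<0), \tag{11}
$$
$$
\operatorname{Im}\omega_n\simeq-\gamma_n\qquad(\epsilon>0). \tag{12}
$$
*The black-hole modes lie on the physical sheet if $\sin\pi(h-\ell)>0$, and behind the cut otherwise.*

*(c) For fixed $r,r'>r_e$, the residue of $G$ at $\omega_n$ is $\simeq2i\sin(\pi h)\,C_nu_0(r)u_0(r')$ for $\epsilon<0$, and $\simeq-C_nu_0(r)u_0(r')$ for $\epsilon>0$.*

*(d) For $\epsilon<0$, every QNM on the physical sheet or on the cut with $\operatorname{Im}\omega>-\gamma_*$ is one of the $\omega_n$ or its mirror image. In particular, for $\ell=2$ the least damped modes are $\omega_0$ and $-\bar\omega_0$, with damping rate $h\kappa+O(\kappa^3)$.*

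The quantities in (11) and (12) are much smaller than the error in (10), so an approximate matching of solutions does not control them. We therefore reduce the throat exactly to a hypergeometric equation and extract these quantities from a conserved flux. The proof has five steps.

### Step 1. Exact reduction of the throat

The function $y=\sqrt f\,\Psi$ satisfies
$$
y''=\frac{F}{D^2}\,y,\qquad F=\frac{fU-\omega^2+\frac12ff''-\frac14f'^2}{g^2}.
$$
Here $F$ is holomorphic in $(z,\omega^2,\epsilon)$, and $F=h(h-1)z^2+O(z^3)$ at $\omega=\epsilon=0$.

We use a Liouville transformation [20]; for the analytic classification of singular points under such maps, see [21]. We seek a variable $\zeta=z+D\,\eta(z)$ and a quadratic polynomial $p$ such that $\sqrt{\zeta'}\,y$ solves the equation with coefficient $p(\zeta)/(\zeta^2-b^2)^2$. The condition is
$$
F=\frac{\zeta'^2\,p(\zeta)}{(1+2z\eta+D\eta^2)^2}-\frac{D^2}{2}\{\zeta,z\}, \tag{13}
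$$
where $\{\zeta,z\}$ is the Schwarzian derivative.

Give $\eta=\sum\eta_jz^j$ the norm $\sum(1+j)^3|\eta_j|$, and give $F=\sum F_jz^j$ the Banach algebra norm $\sum|F_j|$. The right side of (13) is then a holomorphic function of $(\eta,p,b^2)$ near $\eta=0$, $p=h(h-1)\zeta^2$, $b^2=0$. Its derivative in $(\eta,p)$ at that point acts as
$$
\delta p\mapsto\delta p(z),\qquad \delta\eta=z^{j-1}\mapsto\frac j2\left[(2h-1)^2-j^2\right]z^{j+2}\quad(j\ge1).
$$
This is an isomorphism because $2h\notin\mathbb Z$.

Equation (13) is unchanged if $z,\zeta,b$ are divided by $\rho$ and $F,p$ by $\rho^2$. Choosing first $\rho$ and then $\omega,\epsilon$ small brings the rescaled $F$ arbitrarily close to $h(h-1)z^2$. The implicit function theorem therefore solves (13) on a fixed disc $|z|\le\rho$. The solution is holomorphic in $(\omega^2,\epsilon)$ and real for real parameters. The map $\zeta$ is close to the identity and fixes $\pm b$.

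At $z=\pm b$, Eq. (13) gives $p(\pm b)=F(\pm b)=-b^2-\omega^2(\alpha\pm\beta b)^2$. Write the leading coefficient of $p$ as $\nu(\nu-1)$. The $z^2$ terms of (13) at $\omega=\epsilon=0$ show that we may take $\nu(0,0)=h$. These data determine $p$.

It follows that the solutions of (5) in the disc are exactly
$$
\Psi=\mathcal A\,v(\zeta),\qquad \mathcal A=\Big(\frac{\zeta^2-b^2}{f\zeta'}\Big)^{1/2},
$$
where
$$
\frac{d}{d\zeta}\Big[(\zeta^2-b^2)\frac{dv}{d\zeta}\Big]+\Big[\frac{\omega^2(\alpha+\beta\zeta)^2}{\zeta^2-b^2}-\nu(\nu-1)-\omega^2\beta^2\Big]v=0 . \tag{14}
$$
The factor $\mathcal A$ is holomorphic and nonzero, and equals $a^{-1/2}$ at $z=\omega=\epsilon=0$.

Let $v_-=\zeta^{-\nu}(1+\dots)$ and $v_+=\zeta^{\nu-1}(1+\dots)$ be the Frobenius solutions of (14) at infinity. For $|\zeta|>|b|$ they are holomorphic in $(\omega^2,\epsilon)$, and at $\omega=\epsilon=0$ they are pure powers. The Wronskian of $\mathcal Av_-$ and $\mathcal Av_+$, including the factor $f$, equals $2\nu-1$.

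### Step 2. The outgoing solution

Put $\mu=-i\omega$ and $u=\mu^\ell\Psi_\infty/(2\ell-1)!!$. We prove two facts.

First, $u\to u_0$ together with its derivative, locally uniformly in $r>r_e$, as $(\omega,\epsilon)\to0$ in $\mathcal S$.

Second, the flux $J=\operatorname{Im}(\bar u\,fu')$, which is independent of $r$ for real $\omega^2$, obeys
$$
[(2\ell-1)!!]^2J=\begin{cases}\omega^{2\ell+1},&\omega>0,\\[2pt]-4\pi(-1)^\ell|\omega|^{2\ell+2}\,(1+o(1)),&\arg\omega=-\pi/2.\end{cases} \tag{15}
$$
The first line is immediate at infinity. The second is the cut strength familiar from Schwarzschild [19], which we derive in our normalization.

*Comparison with Schwarzschild.* For $r\ge3$, the first-order system for $(\Psi,f\Psi')$ has bounded coefficients that differ from the Schwarzschild ones by $O(e^{-r^3/3})$. Its solutions grow at most exponentially. A Volterra equation from infinity therefore maps Schwarzschild solutions to solutions of (5), with relative error $O(e^{-r^3/4})$. This map is holomorphic in $\omega^2$, is real for real $\omega^2$, and preserves Wronskians.

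The outgoing Schwarzschild solution is $e^{-\xi}(r-2)^{-2\mu}\phi(\xi,\mu)$, where $\xi=\mu r$ and
$$
\partial_\xi\Big[\Big(1-\frac{2\mu}\xi\Big)\partial_\xi\phi\Big]-2\partial_\xi\phi=\Big(\frac{\ell(\ell+1)}{\xi^2}-\frac{6\mu}{\xi^3}\Big)\phi . \tag{16}
$$
By the standard theory of rank-one irregular singular points [20, Ch. 7], $\phi\to1$ at infinity in closed subsectors of $|\arg\xi|<3\pi/2$. It is holomorphic in $(\ln\xi,\mu)$ for $|\xi|>2|\mu|$. Thus $\phi=P+\mu\phi_1+O(\mu^2)$ on compact sets, with
$$
P(\xi)=\sum_{j=0}^\ell\frac{(\ell+j)!}{j!\,(\ell-j)!}(2\xi)^{-j}.
$$

*The limit.* The vector $Z=r^\ell(u,rfu')$ satisfies
$$
r\frac{dZ}{dr}=\left[\begin{pmatrix}\ell&1\\ \ell(\ell+1)&\ell+1\end{pmatrix}+O\Big(\frac1r+|\omega|^2r^2\Big)\right]Z .
$$
The constant matrix has eigenvalues $0$ and $2\ell+1$, and $Z$ is bounded at $r=1/|\omega|$. Gronwall's inequality, applied inward, bounds $Z$ uniformly on $3\le r\le1/|\omega|$. Every limit of $u$ is therefore a static solution of size $O(r^{-\ell})$, that is, a multiple of $u_0$.

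The component of $Z$ along the null vector $(1,-\ell)$ changes by $O(1/r+\delta^2)$ between $r$ and $\delta/|\omega|$. At the latter point it equals $1+O(\delta)+o(1)$, because $P\sim(2\ell-1)!!\,\xi^{-\ell}$ at small $\xi$. Letting $\delta\to0$ and $r\to\infty$ shows that the multiple is one.

*The flux on the cut.* For $\arg\omega=-\pi/2$, the solution and its complex conjugate are given by $\phi$ at $\arg\xi=-\pi$ and $\arg\xi=\pi$. The first order of (16) gives
$$
\partial_\xi\left[e^{-2\xi}(P\,\partial_\xi\phi_1-\phi_1\partial_\xi P)\right]=I,\qquad I=e^{-2\xi}P\Big[2\partial_\xi\Big(\frac{\partial_\xi P}\xi\Big)-\frac{6P}{\xi^3}\Big].
$$
Integrate around $|\xi|=1$ and evaluate the Wronskian of the two solutions at $\xi=-1$. Since $P$ is single valued, this yields
$$
\operatorname{Im}(\bar\Psi_\infty f\Psi_\infty')=-\pi|\omega|^2\left(\operatorname{Res}_{\xi=0}I+o(1)\right).
$$

To find the residue, let $w=e^{-\xi}P$. It solves $\partial_\xi^2w=Qw$ with $Q=1+\ell(\ell+1)/\xi^2$. Write $Y=w^2=\sum Y_j\xi^j$. Integration by parts gives
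$$
\operatorname{Res}I=4Y_0+[2\ell(\ell+1)-8]\,Y_2 .
$$
The $\xi^{-1}$ coefficient of $\partial_\xi^3Y=4Q\,\partial_\xi Y+2Y\partial_\xi Q$ shows that $Y_2=0$.

Next, $w(-\xi)-(-1)^\ell w(\xi)$ is a solution without a $\xi^{-\ell}$ term, so it is $O(\xi^{\ell+1})$. Hence $Y=(-1)^\ell P(\xi)P(-\xi)+O(\xi)$, and $Y_0=(-1)^\ell$. Therefore $\operatorname{Res}I=4(-1)^\ell$, which proves (15).

*The outgoing solution in the throat.* Expand $u$ in the basis of Step 1 at $z=\rho/2$:
$$
u=B\,\mathcal A\,(v_-+Rv_+).
$$
The first fact and (8) show that $B\to\sqrt a\,\mathcal B\neq0$. Hence $R$ is holomorphic and bounded for small $(\omega,\epsilon)$ in $\mathcal S$. For real $\omega^2$ we have the exact identity
$$
J=(2\nu-1)\,|B|^2\operatorname{Im}R . \tag{17}
$$

### Step 3. Quantization conditions

Define
$$
s=\frac\omega k,\qquad\tau=-i\beta\omega,\qquad e_+=(2|b|)^{1-\nu}v_+,\qquad e_-=(2|b|)^{\nu}v_-,\qquad\varrho=(2|b|)^{2\nu-1}R .
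$$
Then $u\propto\mathcal A(e_-+\varrho e_+)$. The exponents of (14) are $\pm(s-\tau)/2$ at $\zeta=b$ and $\pm(s+\tau)/2$ at $\zeta=-b$.

With $\mathbf F$ the regularized hypergeometric function, one solution is
$$
v_{\rm in}=\Big(\frac{\zeta-b}{2b}\Big)^{\frac{\tau-s}2}\Big(\frac{\zeta+b}{2b}\Big)^{-\frac{\tau+s}2}\mathbf F\Big(\nu-s,\,1-\nu-s;\,1-s+\tau;\,\frac{b-\zeta}{2b}\Big).
$$
Gauss's connection formula gives $v_{\rm in}=c_+(2b)^{1-\nu}v_++c_-(2b)^\nu v_-$, where
$$
c_+=\frac{\Gamma(2\nu-1)}{\Gamma(\nu-s)\Gamma(\nu+\tau)},\qquad c_-=\frac{\Gamma(1-2\nu)}{\Gamma(1-\nu-s)\Gamma(1-\nu+\tau)} .
$$

*Black holes.* Here $(\tau-s)/2=-i\omega/2\kappa_+$, so $\mathcal Av_{\rm in}$ equals $\Psi_{\rm in}$ up to a nonvanishing factor. The QNM condition is
$$
c_+=\varrho\,c_- . \tag{18}
$$

*Horizonless configurations.* Let $\tilde e_\pm$ be defined like $e_\pm$ on $\zeta<-|b|$, with $-\zeta$ in the leading powers. The regular solution is holomorphic in $(\omega^2,\epsilon)$. By the last remark of Sec. III, it is proportional to $\mathcal A(\tilde e_-+\tilde\varrho\,\tilde e_+)$ with $\tilde\varrho=(2|b|)^{2\nu-1}\tilde R$. The function $\tilde R$ is bounded, and it is real for real $\omega^2$.

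Continuation along the real axis, between the singular points $\pm i|b|$, gives $e_i=\sum_jT_{ij}\tilde e_j$. The QNM condition is
$$
T_{-+}+\varrho\,T_{++}=\tilde\varrho\,(T_{--}+\varrho\,T_{+-}). \tag{19}
$$

We now compute $T$. Comparison of Wronskians gives $\det T=-1$. A large upper or lower semicircle sends $e_+$ to $e^{\pm i\pi(\nu-1)}\tilde e_+$ and $e_-$ to $e^{\mp i\pi\nu}\tilde e_-$. Closing it along the real axis encircles one singular point. The traces of the two monodromies are therefore
$$
e^{\pm i\pi\nu}T_{--}-e^{\mp i\pi\nu}T_{++}=2\cos\pi(s\mp\tau),
$$
so that
$$
T_{\pm\pm}=\mp\frac{\cos\pi s\,\cos\pi\tau}{\cos\pi\nu}-i\,\frac{\sin\pi s\,\sin\pi\tau}{\sin\pi\nu}. \tag{20}
$$

The upper loop multiplies $v_{\rm in}$ by $e^{i\pi(\tau-s)}$. The $\tilde e_+$ component of this statement is
$$
c_+e^{i\pi(1-\nu)/2}T_{++}+c_-e^{i\pi\nu/2}T_{-+}=c_+e^{i\pi(s-\tau)}e^{-i\pi(1-\nu)/2}.
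$$
With (20) and the reflection formula, this gives
$$
T_{-+}=\frac{c_+}{c_-}\,\frac{\sin\pi(s+\nu)\sin\pi(\nu-\tau)}{\sin\pi\nu\,\cos\pi\nu}=\frac{2\pi\,\Gamma(2\nu-1)\Gamma(2\nu)}{\Gamma(\nu-s)\Gamma(\nu+s)\Gamma(\nu+\tau)\Gamma(\nu-\tau)} . \tag{21}
$$
The entry $T_{+-}$ follows from (21) by $\nu\to1-\nu$.

### Step 4. Location of the poles

We now prove (a)–(c). Points of $\mathcal S$ with $\operatorname{Re}s<0$ have $\operatorname{Im}\omega>0$ and were excluded in Sec. III.

For $|s|\le h-\frac12$ and small $\epsilon$, the quantities $c_+$ and $T_{-+}$ stay away from zero. The other coefficients in (18) and (19) are bounded, and $\varrho,\tilde\varrho\to0$. So this region contains no modes.

It remains to treat $\operatorname{Re}s\ge0$ with $|s|\ge h-\frac12$. There $|\epsilon|=O(|\omega|^2)$, so $\nu-h=O(|\omega|^2)$. The factor $\Gamma(s+1-\nu)$ has no poles in this region, and Stirling's formula gives
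$$
N\equiv(2|b|)^{2\nu-1}\frac{\Gamma(s+\nu)}{\Gamma(s+1-\nu)}=O(|\omega|^{2h-1}).
$$
By the reflection formula, both (18) and (19) take the form
$$
H(s)\equiv\sin\pi(s-\nu)-KR-K_0=0 . \tag{22}
$$
For black holes, $K_0=0$ and
$$
K=-N\,\frac{\Gamma(1-2\nu)\Gamma(\nu+\tau)}{\Gamma(2\nu-1)\Gamma(1-\nu+\tau)}\,\sin\pi(s+\nu).
$$
For horizonless configurations,
$$
(K,K_0)=N\,\frac{\Gamma(\nu+\tau)\Gamma(\nu-\tau)}{2\Gamma(2\nu-1)\Gamma(2\nu)}\,\big(T_{++}-\tilde\varrho\,T_{+-},\;-\tilde R\,T_{--}\big),
$$
and (21) shows that $\tilde\varrho\,T_{+-}=O(|N|e^{\pi|\operatorname{Im}s|})$.

In both cases $K$ and $K_0$ are holomorphic and of size $O(|\omega|^{2h-1}e^{\pi|\operatorname{Im}s|})$. They are real for real $s$, since $\tau$ is then real in the first case and imaginary in the second.

*Proof of (a).* Because $h>2$, these bounds give
$$
H(s)=\sin\pi(s-h)+O\big(|\omega|^2e^{\pi|\operatorname{Im}s|}\big). \tag{23}
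$$
Outside the discs $|s-h-n|<\frac14$, $n\in\mathbb Z$, the modulus of the sine exceeds a fixed multiple of $e^{\pi|\operatorname{Im}s|}$. Only the discs with $n\ge0$ meet our region, and they lie inside it.

For small $\omega_*$, Rouché's theorem gives one simple zero $s_n$ in each of these discs and no other zeros. The estimates (10) follow from (22) and (23).

*Proof of (b).* By (23) and Cauchy's estimate, $H'=(-1)^n\pi+o(1)$ on the segment from $s_n$ to $\operatorname{Re}s_n$. Therefore
$$
H(\operatorname{Re}s_n)=-i\operatorname{Im}s_n\,[(-1)^n\pi+o(1)] .
$$
At the real point $\operatorname{Re}s_n$, the only nonreal quantity in (22) is $R$. Taking imaginary parts and using (17), we obtain
$$
\operatorname{Im}s_n\simeq\frac{(-1)^nK\,J}{\pi(2\nu-1)|B|^2}, \tag{24}
$$
with the right side evaluated at $\operatorname{Re}s_n$.

For $s=n+h+o(1)$, Stirling's formula gives $N\simeq(2|k|/a)^{2h-1}\Gamma(n+2h)/n!$. This is uniform in $n$, because replacing $\nu$ by $h$ changes $\ln N$ by $O(\Omega_n^2\ln\Omega_n)$. Inserting this in $K$ and using the reflection formula once more, we find
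$$
\frac{(-1)^n|k|\,K}{\pi(2\nu-1)B^2}\simeq-\lambda\,C_n,\qquad\lambda=\begin{cases}2\sin\pi h,&\epsilon<0,\\1,&\epsilon>0.\end{cases} \tag{25}
$$
Thus $|k|\operatorname{Im}s_n\simeq-\lambda C_nJ$. The left side is $\operatorname{Re}\omega_n$ for black holes and $\operatorname{Im}\omega_n$ otherwise, so (15) gives (11) and (12).

Since $\sin\pi(h-\ell)\ne0$, decreasing $\omega_*$ makes the sign in (11) valid for all the modes in (a).

*Proof of (c).* Near $s_n$ we have $K\neq0$, and we may normalize $\Psi_{\rm in}=\mathcal A(v_-+\mathcal Mv_+)$. The function $H$ is affine in $R$ and vanishes when $R=\mathcal M$, so $R-\mathcal M=-H/K$. Hence
$$
G=\frac{K\,\Psi_{\rm in}(r_<)\,u(r_>)}{(2\nu-1)\,B\,H}.
$$
At the pole $\Psi_{\rm in}=u/B$. By (25), the residue in $\omega$ is $\simeq-\lambda(k/|k|)\,C_nu_0(r)u_0(r')$, as claimed.

### Step 5. Absence of other slowly damped modes

Let $\epsilon<0$. Fix $r_1>r_e$ so close to $r_e$ that, for all small $\epsilon$, we have $a/2\le|g|\le2a$ and $|\arg g|\le\pi/12$ on the disc $|r-r_+|\le r_1-r_+$. Set $r_*=0$ at $r_1$.

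Follow a ray $r_*=-te^{i\theta}$ with $t\ge0$ and $|\theta|\le\pi/6$. The variable $q=(r-r_-)/(r-r_+)$ satisfies
$$
\frac{d\ln q}{dt}=2b\,g\,e^{i\theta},\qquad\text{so}\qquad\frac{d\ln|q|}{dt}\ge\frac{ab}2 .
$$
Since $|r-r_+|\le2b/(|q|-1)$, the path stays in the disc and ends at $r_+$. Also $|f|\le8ab^2|q|/(|q|-1)^2$, which gives
$$
\int_0^\infty|f|\,dt\le8(r_1-r_+).
$$
Thus $V=fU$ is integrable along the ray, uniformly in $\epsilon$.

Write the ingoing solution as $e^{-i\omega r_*}\varphi$, where
$$
\varphi(r_*)=1+\int_{-\infty}^{r_*}\frac{e^{2i\omega(r_*-x)}-1}{2i\omega}\,V(x)\varphi(x)\,dx .
$$
On the ray $\theta=\pi/6$ the kernel is bounded by $1/|\omega|$ for $|\arg\omega|\le\pi/6$. Iteration bounds $\varphi$ and $d\varphi/dr_*$ at $r_*=0$, uniformly in $\epsilon$ and in $|\omega|\ge\omega_*/4$.

At large $|r|$ with $|\arg r|\le\pi/8$, the term $e^{-X}$ still decays rapidly. Hence $V=O(|r_*|^{-2})$ on rays of angle up to $\pi/10$ issuing from a fixed large value of $r_*$. The same iteration bounds the outgoing solution, normalized as $e^{i\omega r_*}$, at that point. For bounded $\operatorname{Im}\omega$, Gronwall's inequality carries the bound to $r_*=0$.

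With these normalizations, $W/(2i\omega)$ is holomorphic and uniformly bounded on a fixed half-strip around $[\omega_*/4,\infty)$. On the real axis it is the inverse transmission amplitude, so its modulus is at least one.

Cauchy's estimate bounds its derivative. It therefore has no zeros with $\operatorname{Re}\omega\ge\omega_*/2$ and $|\operatorname{Im}\omega|<\gamma_*$, for some $\gamma_*\le\omega_*/2$ independent of $\epsilon$. The rest of the strip is covered by (a).

Finally, for $\ell=2$ we have $2<h<3$, so the ladder lies on the physical sheet. Its first mode enters the strip once $\epsilon$ is small. This proves (d) and completes the proof of the theorem. ∎

### The resulting spectrum

Table I lists the first multipoles. At large $\ell$, the difference $h-\ell$ equals an irrational multiple of $\ell$, plus a constant, plus $o(1)$. By Weyl's equidistribution theorem, the multipoles whose ladder lies on the physical sheet have density exactly $1/2$.

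| $\ell$ | $h$ | black-hole ladder | power of $\epsilon$ in the horizonless width |
|---|---|---|---|
| 2 | 2.051 | physical sheet | 4.551 |
| 3 | 2.875 | behind the cut | 6.375 |
| 4 | 3.654 | behind the cut | 8.154 |
| 5 | 4.416 | behind the cut | 9.916 |
| 6 | 5.170 | behind the cut | 11.670 |
| 7 | 5.917 | physical sheet | 13.417 |
| 8 | 6.662 | physical sheet | 15.162 |

*Table I. Weights from (7), sheets from (11), and the exponent $h+\ell+\frac12$ of $\gamma_n$ at fixed $n$.*

For the quadrupole, the least damped black-hole mode has
$$
-\operatorname{Im}\omega_0\approx1.256\sqrt{l_e-l_{\rm cr}},\qquad\operatorname{Re}\omega_0\propto(l_e-l_{\rm cr})^{5.051}.
$$
For $\ell=3,\dots,6$, by contrast, the physical sheet keeps a gap of at least $\gamma_*$ as extremality is approached.

The theorem does not conflict with the frequencies tabulated in [5], which belong to the potential peak. It shows that, sufficiently near extremality, those quadrupole modes are not the least damped.

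At $l_{\rm cr}=1.137$, Eq. (4) gives $\kappa\approx0.0186$. The leading term of (10) then gives $\omega_{0,1,2}\approx-0.038i,\,-0.057i,\,-0.075i$, all less damped than the rate $0.0857$ reported there. These values are asymptotic estimates, since we have not made $\epsilon_*$ explicit. By (c) the residues carry a factor $\kappa^{2h}\sim10^{-7}$, which may explain why a time-domain fit did not reveal these modes.

The two sides of extremality are closely linked. At fixed $n$, the equation $s=n+\nu(k^2s^2,\epsilon)$ has a solution analytic in $\epsilon$. Hence $\omega_n/k$ is given by the same convergent power series on both sides, up to $O(|\epsilon|^{h-1/2})$. In this sense the zero-damped modes continue into the trapped modes.

The proof also applies to Eq. (5) for the Hayward lapse $f=1-2r^2/(r^3+2l_{\rm cr}^2)$ [22], which has the same pattern of horizons. This lapse is holomorphic in $1/r$ at infinity and changes (16) only at order $\mu^4$, so Step 2 applies without the comparison with Schwarzschild. Here $ar_e^2=1$, and $2h-1=\sqrt{(2\ell+1)^2-8}$ lies strictly between $2\ell$ and $2\ell+1$. The near-extremal Hayward ladder therefore lies on the physical sheet for every $\ell\ge2$.

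## V. Conclusions

We have found all low-frequency axial QNMs of the near-extremal Dymnikova geometry, uniformly in the overtone number up to $n$ of order $1/|k|$. The smallest quadrupole damping rate of the black hole vanishes as $\sqrt{l_e-l_{\rm cr}}$. The long-lived modes are not purely imaginary, and the sign of $\sin\pi(h-\ell)$ decides on which side of the cut they lie. Past extremality they become trapped modes with widths proportional to $(l_{\rm cr}-l_e)^{h+\ell+1/2}$.

The results hold at fixed $\ell$ and for the master equation (5). A different prescription for the effective fluid can change $h$, and with it the sheet of the ladder. The constant $\mathcal B$ is defined by the static equation and has not been evaluated, although no exponent or sign depends on its value. Explicit bounds on $\epsilon_*$, the combined waveform of the ladder and the cut, and the polar sector remain to be studied.
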